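# Removing the Sparse Matrix Scaling Bottleneck in Adaptive VQE via Collective Commutators: Operator Selection in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Classical simulation of ADAPT-VQE repeatedly applies the molecular Hamiltonian to a state vector and scans an operator pool. With $N$ spin orbitals and $D$ amplitudes, sparse matrix methods spend $\Theta(N^4D)$ operations on each task at fixed filling. We prove that both can be carried out exactly and deterministically in time
$$D\,\exp\!\big(O(\sqrt{\log N\log\log N})\big)=D\,N^{o(1)}$$
and memory $O(D)$, for arbitrary integrals. The same bound holds for applying any $k$-body operator and for computing the whole $k$-body transition density matrix, for each fixed $k$. It holds in the full Fock space and within sectors of fixed particle number and spin projection at fixed filling. The exponent of $N$ is optimal, since the output of a Hamiltonian–vector product has $D$ entries. We also obtain a Taylor propagator with a proved error bound, whose number of operator–vector products depends on the total rotation angle and not on the number of gates. The results are asymptotic and assume exact arithmetic.

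## I. Introduction

The Variational Quantum Eigensolver (VQE) [1] minimizes the energy of a parameterized quantum state. ADAPT-VQE [2] grows that state by choosing generators from a pool according to their energy gradients. Dipojono [3] recently combined greedy commutativity partitioning of the pool with fifth-order Taylor evolution. This reduces classical simulation to sparse matrix–vector products of cost $O(N_z)$, where $N_z$ counts nonzero matrix entries. For a generic two-body Hamiltonian at fixed filling, $N_z=\Theta(N^4D)$.

Direct configuration interaction has the same scaling [4–6]. It underlies current fermionic simulators [7, 8], and recent work substantially improves its running time while keeping the same determinant connectivity [9]. Low-rank approximations of the integrals [10, 11] lower the power of $N$. For arbitrary integrals, the best exponent we can obtain from the literature comes from fast rectangular matrix multiplication. Lotti and Romani [12] proved that its exponent satisfies $\omega(1,1,s)-s\to1$ as $s\to\infty$. Applied to the dense contraction in Refs. [4, 6], this gives $N^{2+o(1)}D$ operations.

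This work removes the remaining power of $N$. Its contributions are:

- **Almost linear Hamiltonian action.** Any operator of bounded body order can be applied exactly in time $DN^{o(1)}$, with $D$ the dimension of the particle-number sector (Theorem 1).
- **Almost linear operator selection.** The same time suffices for all reduced density matrices of bounded order, all pool gradients, and the exact energy curves of all pool excitations (Theorem 1 and Corollary 1).
- **Taylor evolution of whole circuit segments.** A circuit of total angle $\Lambda$ can be applied with fidelity at least $1-10^{-6}$ using $\lceil1.23\,\Lambda^{6/5}\rceil$ such products, however many gates it has (Theorem 2).

Several ideas come from earlier work. We use the set system of Frankl and Wilson [13], represented over two fields as in Alon's work on Shannon capacity [14]. Cancelling the unknown contents of a register by commutators is a technique of Ben-Or and Cleve [15]. Henzinger, Pyne and Ragavan [16] combined such registers with matching vector families.

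Related savings are known for Fourier transforms. After a constant-factor gain by Alman and Rao [17], Ref. [18] saved a power of the logarithm, and later work lowered that power further (see Ref. [19] and its references). Proposition 1 below is of the same kind, and a version of it may occur in that literature. We prove all auxiliary statements in full and claim no priority for them. Our claim concerns the bounds of Section IV.

Section II fixes the setting and cost model. Section III develops the algorithm, Section IV proves the main bounds, and Section V discusses their limits.

## II. Foundations of Variational State-Vector Simulation

### A. Operators and State Spaces

Let $a_1,\dots,a_N$ be fermionic annihilation operators. For a set $I$ of modes, $a_I$ and $a_I^\dagger$ denote ordered products. Put $n_p=a_p^\dagger a_p$ and $n_I=\prod_{p\in I}n_p$. Determinants are labelled by occupation strings $x\in\{0,1\}^N$.

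The modes form one or two species, such as the two spin directions, each with $\Theta(N)$ modes. We consider two state spaces:

1. the full Fock space, with one species and $D=2^N$;
2. a sector with a fixed number of particles in each species, where each filling fraction lies in $[\nu,1-\nu]$ for a constant $\nu>0$.

In both cases $\log D=\Theta(N)$. A *$k$-body operator* is a sum
$$H=\sum_{|I|=|J|\le k}h_{IJ}\,a_I^\dagger a_J \tag{1}$$
of monomials that conserve the particle number of each species. It need not be Hermitian. Implied constants may depend on $k$ and $\nu$.

In the second case the algorithm also visits *nearby sectors*, whose particle numbers differ from the given ones by at most $k$. Ratios of consecutive binomial coefficients show that these have dimension $\Theta(D)$.

### B. Cost Model and Data Layout

We use a random-access machine with unit-cost exact complex arithmetic and words of $O(\log D)$ bits. Running times include all preprocessing, addressing and fermionic signs.

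**Lemma 1.** Fix $g$. After $O(D)$ preprocessing, the following can be done in the state space or any nearby sector.

(a) A given polynomial of degree at most $g$ in the occupations is evaluated at any $x$ in time $O(1)$.

(b) The address of $x$ is found in time $O(1)$, and all determinants are listed in time $O(D)$. The positions of the $t$ ones in an $N$-bit word are listed in time $O(t+1)$.

(c) For a vector $v$, all moments $\sum_xv(x)\prod_{p\in T}x_p$ with $|T|\le g$ are computed in total time $O(D)$.

*Proof.* Split each species into a constant number of consecutive blocks, so that any union of $g$ blocks has at most $\sqrt D$ occupation patterns. All tables below are built in time $\sqrt D\,N^{O(1)}=O(D)$.

For (a), assign each monomial to a union of $g$ blocks containing its variables, and tabulate the sum assigned to each union.

For (b), give the occupied set $p_1<\dots<p_n$ of a species the rank $\sum_i\binom{p_i-1}{i}$, numbering modes within that species. A block's contribution depends only on its pattern and the number of particles in earlier blocks, so it can be tabulated. The positions of its ones can be tabulated too. To list determinants, group block patterns by particle number and concatenate patterns with the required totals.

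For (c), accumulate $v(x)$ by pattern for each union of $g$ blocks. Every moment is then a sum over one table. ∎

The Bravyi–Kitaev encoding relabels occupation strings by an invertible linear map over $\mathbb F_2$. Block tables evaluate that map in constant time, so the bounds below hold for it as well as for the Jordan–Wigner encoding.

## III. Proposed Algorithmic Framework

We reduce a $k$-body operator to a bounded number of collective modes, and each collective mode to commuting families of hopping terms. Each family acts on disjoint hypercubes, where its terms can be summed at subpolynomial cost per amplitude.

### A. Collective-Mode Decomposition

For each species $\sigma$ and $0\le j<2k$, define
$$c_{\sigma j}=\sum_{p\in\sigma}p^j\,a_p. \tag{2}$$
These operators and their adjoints are the *collective operators*. There are at most $8k$ of them, and they do not depend on $H$.

If $c$ is linear in the fermionic operators and $O$ has fermion parity $|O|$, write
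$$\partial_cO=cO-(-1)^{|O|}Oc.$$
For a word $w$ in the collective operators, let $\partial_w$ be the corresponding composition.

**Lemma 2.** Each monomial in Eq. (1) has an expansion
$$a_I^\dagger a_J=\sum_w\lambda_{IJ,w}\,\partial_w\,n_{I\cup J}. \tag{3}$$
Every word that occurs conserves the particle number of each species and has at most $k$ creators and $k$ annihilators. The coefficients are computable in time $N^{O(1)}$.

*Proof.* Put $T=I\cup J$, so $|T|\le2k$. If $O$ is a monomial not involving mode $p$, then
$$\partial_{a_p}(On_p)=\pm Oa_p,\qquad \partial_{a_p^\dagger}(On_p)=\pm Oa_p^\dagger.$$
Start from $n_T$. Apply $\partial_{a_p}$ for each $p\in J\setminus I$ and $\partial_{a_p^\dagger}$ for each $p\in I\setminus J$. The result is $\pm a_I^\dagger a_J$, and every intermediate operator is a monomial supported in $T$.

For $p\in T$ of species $\sigma$, take the Lagrange polynomial
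$$\ell(y)=\prod_{q\in T\setminus\{p\}}\frac{y-q}{p-q}=\sum_{j<2k}\ell_jy^j.$$
Then $\sum_j\ell_jc_{\sigma j}=\sum_{q\in\sigma}\ell(q)a_q$ equals $a_p$ plus a combination of modes outside $T$. For $q\notin T$, the map $\partial_{a_q}$ annihilates every monomial supported in $T$. On these monomials, therefore,
$$\partial_{a_p}=\sum_j\ell_j\,\partial_{c_{\sigma j}}.$$
The same holds for creators. Substituting at each step gives Eq. (3). ∎

Summing over monomials gives
$$H=\sum_w\partial_w\Delta_w,\qquad \Delta_w=\sum_{I,J}h_{IJ}\lambda_{IJ,w}\,n_{I\cup J}. \tag{4}$$
All the integrals now sit in $O(1)$ diagonal operators of degree at most $2k$. For any diagonal $\Delta$, expanding the brackets gives
$$\partial_w\Delta=\sum_{s=1}^{2^{|w|}}L_{ws}\,\Delta\,R_{ws}. \tag{5}$$
Here $L_{ws}$ and $R_{ws}$ are signed products of collective operators. They are independent of $\Delta$ and together use each letter of $w$ once.

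### B. Commuting Hopping Families

A *matching operator* is a sum $K=\sum_ia_{p_i}^\dagger a_{q_i}$ in which all the modes $p_i,q_i$ are distinct and belong to one species. Its terms commute, and it preserves each sector.

**Lemma 3.** A collective operator can be applied using $2^{O(\sqrt{\log N})}$ applications of matching operators, additional time $2^{O(\sqrt{\log N})}D$, and $O(1)$ work vectors.

*Proof.* Since
$$c_{\sigma j}^\dagger=\Big[\sum_{p\in\sigma}p^jn_p,\;c_{\sigma0}^\dagger\Big],$$
it suffices to treat $c_{\sigma0}^\dagger$. Annihilators follow by taking adjoints of all identities.

Number the modes of the species $1,\dots,M$, and make $\lfloor p/2\rfloor$ the parent of $p$. Level $l$ of this binary tree is $V_l=\{p\le M:2^l\le p<2^{l+1}\}$. Let $\pi_i(p)$ be the ancestor of $p$ at level $i$, and define
$$B_{il}=\sum_{p\in V_l}a_p^\dagger a_{\pi_i(p)}\qquad(i<l).$$
Separating left and right children writes $B_{l-1,l}$ as a sum of two matching operators.

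The levels are disjoint, and $[a_p^\dagger a_q,a_r^\dagger a_s]=\delta_{qr}a_p^\dagger a_s-\delta_{ps}a_r^\dagger a_q$. Hence
$$B_{il}=[B_{jl},B_{ij}]\quad(i<j<l),\qquad c_{\sigma0}^\dagger=a_1^\dagger+\sum_{l\ge1}[B_{0l},a_1^\dagger]. \tag{6}$$

Let $\gamma=\lceil\sqrt{\log_2N}\rceil$. Cut the interval from $0$ to $l$ into at most $\gamma$ pieces of length at most $\gamma$. By Eq. (6), $B_{0l}$ is a nested commutator of at most $\gamma$ operators. Each of those is a nested commutator of at most $\gamma$ operators $B_{j-1,j}$.

A nested commutator of $\gamma$ operators expands into $2^{\gamma-1}$ products. Accumulating them one at a time takes at most $\gamma2^\gamma$ applications and $O(1)$ vectors. The total count is $O\big((\gamma2^\gamma)^2\log N\big)=2^{O(\sqrt{\log N})}$. The diagonal factors and $a_1^\dagger$ each cost $O(D)$ by Lemma 1. ∎

Only $O(\log N)$ distinct commuting families occur, and they are the same for every Hamiltonian and pool.

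Define the *hypercube sum* on $t$ qubits by
$$\Omega_t=X_1+\dots+X_t.$$
Let $\tau\ge1$ be a nondecreasing function such that $\Omega_t$ has a straight-line program with at most $\tau(t)2^t$ additions and scalar multiplications. We require that this program can be constructed in time $2^tt^{O(1)}$.

**Lemma 4.** A matching operator can be applied in time $O(\tau(N)D)$ and memory $O(D)$.

*Proof.* Reorder the modes so that the two members of each pair are adjacent. This multiplies a determinant by $(-1)^{\sum x_px_q}$, where the sum runs over pairs of modes whose order is reversed. Lemma 1(a) evaluates that sign. In the new ordering, each term of $K$ moves a particle without a sign.

Group determinants by their occupations outside the pairs and by the total occupation of each pair. A class with $t$ singly occupied pairs is a complete $t$-dimensional hypercube inside one sector. Let qubit value $1$ mean that the particle is at $p_i$, and put $\hat n=\sum_i|1\rangle\langle1|_i$. On this class,
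$$K=\sum_{i=1}^t|1\rangle\langle0|_i=\tfrac12\big(\Omega_t+[\hat n,\Omega_t]\big).$$
The arithmetic over all classes therefore costs $O(\tau(N)D)$.

To list the classes, select the determinants with $\sum_ix_{p_i}(1-x_{q_i})=0$. There is one in each class. Its singly occupied pairs are the ones in the binary expansion of $\sum_i2^ix_{q_i}(1-x_{p_i})$. By Lemma 1, all $2^t$ members and their addresses can then be generated in time $O(2^t)$.

Finally, redistributing $t$ particles among the $2t$ modes gives $\binom{2t}{t}\ge4^t/(2t+1)$ determinants of the same sector. Thus $2^t=O(\sqrt{ND})$ for every class. All required programs can be built and stored once, at cost $\sqrt D\,N^{O(1)}=O(D)$. ∎

### C. Fast Summation on a Hypercube

Direct summation gives $\tau(t)=O(t)$. Two lemmas allow a recursion that does better.

**Lemma 5.** A polynomial $f(X_1,\dots,X_n)$ of degree at most $\delta$, with $\delta\ge1$, can be applied with $O(\delta^2\tau(n))$ operations per amplitude.

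*Proof.* Let
$$S=\tfrac12\sum_jY_j=\frac1{4\mathrm i}\Big[\sum_jZ_j,\;\Omega_n\Big].$$
Applying $S$ costs $O(\tau(n))$ per amplitude. Rotation about the $y$ axis gives $f(X)=e^{-\mathrm i\pi S/2}f(Z)e^{\mathrm i\pi S/2}$.

On operators supported on a fixed set of at most $\delta$ qubits, $\operatorname{ad}_S=[S,\cdot]$ is diagonalizable with eigenvalues in $\{-\delta,\dots,\delta\}$. Choose a polynomial $\chi$ of degree at most $2\delta$ with $\chi(j)=e^{-\mathrm i\pi j/2}$ at those integers. Then, for suitable scalars $\kappa_{jl}$,
$$f(X)=\chi(\operatorname{ad}_S)f(Z)=\sum_{j+l\le2\delta}\kappa_{jl}\,S^jf(Z)S^l.$$
Given $v$, compute the vectors $S^lv$ and multiply each by the diagonal matrix $f(Z)$. Form the $O(\delta^2)$ scalar combinations and sum over $j$ by Horner's rule. This applies $S$ at most $4\delta$ times. ∎

**Lemma 6** (Frankl–Wilson construction [13, 14]). For $m\ge16$ there are $d,r\le\exp(O(\sqrt{\log m\log\log m}))$ and vectors $u_i\in\mathbb F_2^d$ and $\alpha_i,\beta_i\in\mathbb Q^r$, for $1\le i\le m$, such that:

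- $u_i\cdot u_i=1$ and $\alpha_i\cdot\beta_i=1$;
- for $i\ne l$, either $u_i\cdot u_l=0$ or $\alpha_i\cdot\beta_l=0$.

They can be constructed in time $m^{O(1)}$.

*Proof.* Let $q\ge2$ be the least power of two with $q^{q^2-1}\ge m$. Since $\binom{q^3}{q^2-1}\ge q^{q^2-1}$, there are distinct sets $E_1,\dots,E_m\subset\{1,\dots,q^3\}$ of size $q^2-1$.

Index the coordinates of $u_i$ by sets $T$ of size $q-1$, and put $u_i(T)=\mathbf 1[T\subset E_i]$. With $s=|E_i\cap E_l|$,
$$u_i\cdot u_l=\binom{s}{q-1}\bmod2.$$
By Lucas' theorem, this equals $1$ exactly when $s\equiv-1\pmod q$.

Next expand
$$\mu(s)=\prod_{j=1}^{q-1}\frac{s-(jq-1)}{q^2-jq}=\sum_{j<q}\mu_j\binom sj.$$
For sets $T$ of size less than $q$, put $\alpha_i(T)=\mu_{|T|}\mathbf 1[T\subset E_i]$ and $\beta_i(T)=\mathbf 1[T\subset E_i]$. Then $\alpha_i\cdot\beta_l=\mu(s)$. This is $1$ at $s=q^2-1$ and vanishes at every smaller nonnegative $s\equiv-1\pmod q$. Both properties follow.

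Finally, $d,r\le q^{3q}$. Minimality of $q$ gives $q^2\log q=O(\log m)$, so $q\log q=O(\sqrt{\log m\log\log m})$. ∎

**Proposition 1.** One can take $\tau(t)=\exp(O(\sqrt{\log t\log\log t}))$.

*Proof.* Use direct summation below a sufficiently large constant $t_0$. For $t\ge t_0$, put $m=\lceil\sqrt t\rceil$ and take the vectors of Lemma 6. We choose $t_0$ so that $(d+1)m\le t^{2/3}$.

*Layout.* Group $dm$ of the bits into registers $z_1,\dots,z_m\in\mathbb F_2^d$. Arrange all but fewer than $m$ of the remaining bits in an array $x_{ib}$, with $m$ columns and at most $m$ complete rows. The sum of $X$ over bits outside the array costs at most $\tau((d+1)m)$ per amplitude. It remains to apply $\sum_{i,b}X_{ib}$.

Define three kinds of involutions on bit strings:
$$\begin{aligned}
G_{lb}&:\ z_b\mapsto z_b+u_l,\\
C_i&:\ x_{ib}\mapsto x_{ib}+u_i\cdot z_b\quad\text{for all }b,\\
W&:\ z_b\mapsto z_b+\textstyle\sum_ix_{ib}u_i\quad\text{for all }b.
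\end{aligned}$$
The $C_i$ commute with one another. Direct substitution gives
$$C_iG_{lb}C_i=G_{lb}X_{ib}^{\,u_i\cdot u_l},\qquad WX_{ib}W=G_{ib}X_{ib}. \tag{7}$$
For $1\le e,e'\le r$, put
$$P_e=\sum_i\alpha_i(e)C_i,\qquad F_{ee'}=\sum_{l,b}\beta_l(e)\beta_l(e')G_{lb}.$$

*Cancellation.* Expanding the commutators,
$$\sum_{e,e'}[P_e,[P_{e'},F_{ee'}]]=\sum_{i,j,l,b}(\alpha_i\cdot\beta_l)(\alpha_j\cdot\beta_l)\,[C_i,[C_j,G_{lb}]].$$
Suppose $j\ne l$. By Lemma 6 and Eq. (7), either the coefficient is zero or $C_j$ commutes with $G_{lb}$. The term vanishes in both cases. Since $C_i$ and $C_j$ commute, their order in the double commutator can be exchanged, so the term also vanishes if $i\ne l$.

For $i=j=l$ the coefficient is $1$, and the double commutator is $2G_{lb}-2G_{lb}X_{lb}$. Conjugating by $W$ yields
$$\sum_{i,b}X_{ib}=W\Big(\sum_{l,b}G_{lb}-\frac12\sum_{e,e'}[P_e,[P_{e'},F_{ee'}]]\Big)W. \tag{8}$$

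*Cost.* The operator $W$ only permutes amplitudes. Each $F_{ee'}$, and also $\sum G_{lb}$, is a polynomial of degree at most $d$ in the $X$ operators of the $dm$ register bits. By Lemma 5 it costs $O(d^2\tau(dm))$ per amplitude.

To apply $P_e$, fix the registers $z$, which $P_e$ does not change. Each $C_i$ is then either the identity or a translation by a nonzero vector supported in row $i$. These nonzero vectors are linearly independent, so the cosets of their span are hypercubes of dimension at most $m$. On each coset, $P_e$ is a polynomial of degree at most one in the coordinate flips. By Lemma 5 it costs $O(\tau(m))$ per amplitude.

Equation (8) uses $O(r^2)$ such applications. Write $\eta(t)=\sqrt{\log t\log\log t}$. We can thus choose $\tau$ to satisfy
$$\log\tau(t)\le O(\eta(t))+\log\tau(\lfloor t^{2/3}\rfloor).$$
Since $\eta(t^{2/3})\le\sqrt{2/3}\,\eta(t)$, iteration gives a geometric series, and $\log\tau(t)=O(\eta(t))$.

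Every polynomial passed to Lemma 5 has $t^{O(1)}$ explicit terms. Every permutation and coset is explicit as well. Each instruction of the program, including its constant, can therefore be generated in time $t^{O(1)}$. ∎

### D. The Complete Procedure

> **Algorithm 1: Applying a $k$-body operator**
>
> **Input:** coefficients $h_{IJ}$ and a vector $\psi$. **Output:** $y=H\psi$.
>
> 1. Compute the polynomials $\Delta_w$ of Eq. (4) and their tables.
> 2. Build the programs of Proposition 1 for the cube dimensions allowed by Lemma 4. Set $y=0$.
> 3. For each pair $(w,s)$ in Eq. (5), add $L_{ws}\Delta_wR_{ws}\psi$ to $y$. Apply each collective factor by Eq. (6), and each matching operator one hypercube at a time.

## IV. Complexity Results

Write $\Phi(N)=\exp(C\sqrt{\log N\log\log N})$, where $C$ is a sufficiently large absolute constant.

### A. Hamiltonian Action and Density Matrices

**Theorem 1.** Fix $k$, and take either state space of Section II A. Each of the following tasks can be performed exactly by a deterministic algorithm in time $O(\Phi(N)D)$ and memory $O(D)$.

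(a) Given a $k$-body operator $H$ and a vector $\psi$, compute $H\psi$.

(b) Given vectors $\phi$ and $\psi$, compute $\langle\phi|a_I^\dagger a_J|\psi\rangle$ for all monomials in Eq. (1).

*Proof.* By Lemmas 3 and 4 and Proposition 1, one collective operator costs $2^{O(\sqrt{\log N})}\tau(N)D=O(\Phi(N)D)$ time and $O(D)$ memory.

For (a), Eqs. (4) and (5) prove that Algorithm 1 is correct. It applies $O(1)$ collective operators and $O(1)$ diagonal operators. Each diagonal operator costs $O(D)$ by Lemma 1. Every word has at most $k$ creators and $k$ annihilators, so in the sector case all intermediate vectors lie in nearby sectors.

For (b), compute the $O(1)$ vectors
$$v_{ws}(x)=\overline{(L_{ws}^\dagger\phi)(x)}\;(R_{ws}\psi)(x).$$
Equations (3) and (5) give
$$\langle\phi|a_I^\dagger a_J|\psi\rangle=\sum_{w,s}\lambda_{IJ,w}\sum_xv_{ws}(x)\prod_{p\in I\cup J}x_p.$$
Lemma 1(c) supplies all the inner sums in time $O(D)$. Combining them takes time $N^{O(1)}=O(D)$. ∎

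Task (a) has $D$ outputs, so its running time is optimal up to the factor $\Phi(N)=N^{o(1)}$. Table I compares the operation counts.

**Table I.** Cost of one two-body Hamiltonian–vector product at fixed filling. The middle three rows are our counts for the cited techniques.

| Method | Assumption on the integrals | Operations |
|---|---|---|
| Sparse product or direct CI [3–9] | None | $O(N^4D)$ |
| Double factorization [10] | Rank $O(N)$ | $O(N^3D)$ |
| Tensor hypercontraction [11] | $O(N)$ factors | $O(N^2D)$ |
| Direct CI with fast rectangular multiplication [12] | None | $N^{2+o(1)}D$ |
| **Theorem 1** | **None** | $N^{o(1)}D$ |

For general $k$, the sparse and rectangular counts become $O(N^{2k}D)$ and $N^{k+o(1)}D$. In Theorem 1 only the constant factor depends on $k$.

### B. Operator Selection

**Corollary 1.** Let $H$ be a Hermitian two-body operator. Let the pool consist of polynomially many anti-Hermitian operators $A_j$ of bounded body order. Given $\psi$, all gradients
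$$g_j=\langle\psi|[H,A_j]|\psi\rangle$$
can be computed in total time $O(\Phi(N)D)$ and memory $O(D)$. If $A_j^3=-A_j$ for all $j$, the same bound gives all the functions
$$E_j(\theta)=\langle\psi|e^{-\theta A_j}He^{\theta A_j}|\psi\rangle$$
as explicit trigonometric polynomials.

*Proof.* We have $g_j=2\operatorname{Re}\langle H\psi|A_j|\psi\rangle$. Compute $\phi=H\psi$ by Theorem 1(a), and the transition density matrix by Theorem 1(b). Each gradient then takes time $N^{O(1)}$.

If $A^3=-A$, summing the exponential series gives
$$e^{\theta A}=1+\sin\theta\,A+(1-\cos\theta)A^2. \tag{9}$$
Thus $E_j$ is determined by the expectations of $A_j^sHA_j^{s'}$ for $0\le s,s'\le2$. These operators have bounded body order and can be normal ordered in time $N^{O(1)}$. One use of Theorem 1(b), with a larger constant $k$, serves the whole pool. ∎

Standard single and double excitation generators satisfy $A^3=-A$. For them, energy-based selection as studied in Ref. [20] therefore obeys the same almost linear bound as gradient-based selection.

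### C. Segment Taylor Evolution and Fidelity

For one excitation, the known formula (9) is exact [21] and costs $O(D)$, so no truncation is needed. Taylor expansion becomes useful when it is applied to many gates at once, because Theorem 1 does not charge for the number of terms.

**Theorem 2.** Fix $k$ and a Taylor order $p\ge1$. Let
$$U=e^{\theta_LA_L}\cdots e^{\theta_1A_1},\qquad \Lambda=\sum_j|\theta_j|>0,$$
where the angles are real and the $A_j$ are anti-Hermitian $k$-body operators with $\|A_j\|\le1$. For $0<\epsilon<1$, put
$$Q=\left\lceil\left(\frac{2\Lambda^{p+1}}{(p+1)!\,\epsilon}\right)^{1/p}\right\rceil.$$
Given a unit vector $\psi$, one can compute $\tilde\psi$ with $\|\tilde\psi-U\psi\|\le\epsilon$ in time
$$O(Q\,\Phi(N)D)+L\,N^{O(1)}$$
and working memory $O(D)$. After normalization, $\tilde\psi$ has squared overlap at least $1-\epsilon^2$ with $U\psi$.

*Proof.* Divide the circuit into $Q$ consecutive segments of total absolute angle $\Lambda/Q$, cutting gates at the segment boundaries. For one segment, let $V(s)$ be its product with every angle multiplied by $s$.

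All exponential factors are unitary for real $s$. The Leibniz rule therefore gives $\|V^{(p+1)}(s)\|\le(\Lambda/Q)^{p+1}$. The Taylor polynomial $\tilde V=\sum_{j\le p}V^{(j)}(0)/j!$ satisfies
$$\|V(1)-\tilde V\|\le\frac{(\Lambda/Q)^{p+1}}{(p+1)!}\le\frac{\epsilon}{2Q}.$$
Replacing all segments changes $U$ in norm by at most $(1+\epsilon/2Q)^Q-1\le e^{\epsilon/2}-1\le\epsilon$.

Each $\tilde V$ is a $pk$-body operator. Its coefficients are found by multiplying power series modulo $s^{p+1}$ and normal ordering, in time $N^{O(1)}$ per gate. Theorem 1 then applies each segment in time $O(\Phi(N)D)$.

Finally, the unit vector $U\psi$ is within $\epsilon$ of the line spanned by $\tilde\psi$. Its projection on that line has squared norm at least $1-\epsilon^2$. ∎

For $p=5$ and $\epsilon=10^{-3}$, we have $Q\le\lceil1.23\,\Lambda^{6/5}\rceil$. This guarantees, for the entire circuit, the fidelity level $1-10^{-6}$ reported empirically in Ref. [3].

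The method is asymptotically faster than gate-by-gate evolution when $Q\,\Phi(N)=o(L)$. For example, a circuit with $\Theta(N^4)$ excitations and total angle $O(N)$ costs $N^{6/5+o(1)}D$ at this fidelity, compared with $\Theta(N^4D)$ gate by gate.

## V. Conclusion

The number of nonzero Hamiltonian entries does not set the cost of exact state-vector simulation. Hamiltonian action, density matrices of any fixed order, and the full ADAPT-VQE selection step can all be computed in time $DN^{o(1)}$ and memory $O(D)$. The hopping families conserve particle number, so the bound holds with the sector dimension $D$ in place of $2^N$.

The result has three limits. The dimension $D$ remains exponential in $N$. The sector bound needs filling bounded away from zero and one, since nearby sectors can otherwise be much larger. The constants are also very large and the algorithm relies on cancellation, so we claim no speedup at currently accessible sizes, and we have not analyzed rounding errors. Whether $\Phi(N)$ can be replaced by a constant is left open.

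## Data and Code Availability

This work is analytical. No simulations were run, and no data or code were produced.

## References

[1] A. Peruzzo et al., Nat. Commun. **5**, 4213 (2014).

[2] H. R. Grimsley, S. E. Economou, E. Barnes, and N. J. Mayhall, Nat. Commun. **10**, 3007 (2019).

[3] H. K. Dipojono, *Alleviating the Sparse Matrix Scaling Bottleneck in Adaptive VQE via Greedy Operator Commutativity Partitioning and High-Order Taylor State Evolution*, arXiv:2607.15906 (2026).

[4] P. J. Knowles and N. C. Handy, Chem. Phys. Lett. **111**, 315 (1984).

[5] J. Olsen, B. O. Roos, P. Jørgensen, and H. J. Aa. Jensen, J. Chem. Phys. **89**, 2185 (1988).

[6] R. J. Harrison and S. Zarrabian, Chem. Phys. Lett. **158**, 393 (1989).

[7] N. C. Rubin et al., *The Fermionic Quantum Emulator*, Quantum **5**, 568 (2021).

[8] K. J. Sung et al., *ffsim: faster simulation of fermionic quantum circuits*, arXiv:2605.03123 (2026).

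[9] X. Li, Y. Fan, J. Liu, Z. Li, and J. Yang, *Shared Spin-String Factors for Matrix-Free Hamiltonian–Vector Products in Configuration Interaction*, arXiv:2612.32130 (2026).

[10] M. Motta et al., *Low rank representations for quantum simulation of electronic structure*, npj Quantum Inf. **7**, 83 (2021).

[11] J. Lee et al., *Even more efficient quantum computations of chemistry through tensor hypercontraction*, PRX Quantum **2**, 030305 (2021).

[12] G. Lotti and F. Romani, Theor. Comput. Sci. **23**, 171 (1983).

[13] P. Frankl and R. M. Wilson, *Intersection theorems with geometric consequences*, Combinatorica **1**, 357 (1981).

[14] N. Alon, *The Shannon capacity of a union*, Combinatorica **18**, 301 (1998).

[15] M. Ben-Or and R. Cleve, SIAM J. Comput. **21**, 54 (1992).

[16] A. Henzinger, E. Pyne, and S. Ragavan, *Catalytic Tree Evaluation From Matching Vectors*, arXiv:2602.14320 (2026).

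[17] J. Alman and K. Rao, *Faster Walsh–Hadamard and discrete Fourier transforms from matrix non-rigidity*, Proc. STOC (2023).

[18] OpenAI, *An explicit power saving for the exact discrete Fourier transform*, preprint, github.com/openai/math (2026).

[19] T. S. Tomar, *Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth*, arXiv:2612.00720 (2026).

[20] E. Rossi et al., *Resource-efficient energy-based operator selection in fermionic ADAPT-VQE via exact Hamiltonian transformation*, arXiv:2606.04786 (2026).

[21] J. Chen, H.-P. Cheng, and J. K. Freericks, J. Chem. Theory Comput. **17**, 841 (2021).
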